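\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\GG}{{C_2}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HS}{\mathbb H}
\newcommand{\bs}{\mathbf s}
\newcommand{\cw}{c_{\omega}}
\newcommand{\cxw}{c_{\chi\omega}}
\newcommand{\clo}{c_{\omega_1}}
\newcommand{\cxlo}{c_{\chi\omega_1}}
\newcommand{\clt}{c_{\omega_2}}
\newcommand{\cxlt}{c_{\chi\omega_2}}
\newcommand{\cten}{c_{\omega_1\otimes\omega_2}}
\newcommand{\cxten}{c_{\chi\omega_1\otimes\omega_2}}

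\begin{document}

\title[The cohomology of $BT^2$ from the Gysin sequence]
{The $\GG$-equivariant ordinary cohomology of $BT^2$ from the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Costenoble and Hudson's calculation of the ordinary
$\GG$-cohomology of $BT^2$, with Burnside ring coefficients and extended grading.
In each grading the Gysin sequence of one of four line bundles splits, and this
yields freeness and the presentation together. The same argument calculates the
cohomology of $BT^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CH}, Costenoble and Hudson determined the $\GG$-equivariant ordinary
cohomology of $BT^2$ in the extended grading of Costenoble and Waner \cite{CW}.
They built on Costenoble's calculation for $BT^1$ \cite{Co}, which extends Lewis's
in the $RO(\GG)$ grading \cite{Lewis}. Here we derive the results for $BT^1$ and
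$BT^2$ from one short argument.

The nonequivariant model for that argument is familiar. Let $\omega_1$ and
$\omega_2$ be the tautological bundles over $BT^2$, with Euler classes $x_1$ and
$x_2$. The sphere bundle of $\omega_2$ is equivalent to $BT^1$, and its Gysin
sequence reduces to
\[
 0\to H^{*-2}(BT^2;\Z)\xrightarrow{\ x_2\ }H^*(BT^2;\Z)\to H^*(BT^1;\Z)\to 0.
\]
Iterating, we see that the powers of $x_2$ form a basis over $H^*(BT^1;\Z)$.
Equivariantly, the restriction map in this sequence is not onto in every grading.
However, four line bundles can play the part of $\omega_2$, and in each grading at
least one of them works.

To state the results, let $\C^\sigma$ be the complex sign representation, let
$\mathcal U=\C^\infty\oplus(\C^\sigma)^\infty$, and put $BT^n=\PP(\mathcal U)^n$.
We write $\omega$ for the tautological bundle over $BT^1$. For a line bundle $L$,
we write $c_L$ for its Euler class and $\chi L$ for $L\otimes\C^\sigma$.
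The components $B^p$ of the fixed set of $BT^n$ are indexed by the words
$p\in\{0,1\}^n$, with $0$ standing for a factor $\PP(\C^\infty)$ and $1$ for a
factor $\PP((\C^\sigma)^\infty)$. The grading group is
\[
 RO(\Pi BT^n)=\Z\{1,\sigma,\Omega_p\}\big/
 \big\langle\textstyle\sum_p\Omega_p=2\sigma-2\big\rangle,
\]
and each component has an associated class $\zeta_p$ in grading $\Omega_p$.
Coefficients are always in the Burnside ring Mackey functor, and $\HS$ denotes the
$RO(\GG)$-graded cohomology of a point. The classes $\zeta_p$ and the elements of
$\HS$ that appear below are recalled in \S\ref{sec:prelim}.

\begin{theorem}[Costenoble {\cite[Theorem~11.3]{Co}}]\label{thm:bt1}
The ring $H_\GG^{RO(\Pi BT^1)}(BT^1_+)$ is a free $\HS$-module. It is the
commutative $\HS$-algebra generated by $\zeta_0$, $\zeta_1$, $\cw$, and $\cxw$,
subject to
\[
 \zeta_0\zeta_1=\xi\qquad\text{and}\qquad
 \zeta_1\cxw=(1-\kappa)\zeta_0\cw+e^2.
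\]
\end{theorem}

\begin{theoremA}[Costenoble--Hudson \cite{CH}]
The ring $H_\GG^{RO(\Pi BT^2)}(BT^2_+)$ is a free $\HS$-module. It is the
commutative $\HS$-algebra generated by $\zeta_{00}$, $\zeta_{01}$, $\zeta_{10}$,
$\zeta_{11}$, $\clo$, $\cxlo$, $\clt$, $\cxlt$, $\cten$, and $\cxten$, subject to
\begin{align*}
 \zeta_{00}\zeta_{01}\zeta_{10}\zeta_{11}&=\xi \tag{A1}\\
 \zeta_{10}\zeta_{11}\cxlo&=(1-\kappa)\zeta_{00}\zeta_{01}\clo+e^2 \tag{A2}\\
 \zeta_{01}\zeta_{11}\cxlt&=(1-\kappa)\zeta_{00}\zeta_{10}\clt+e^2 \tag{A3}\\
 \zeta_{00}\cten&=\zeta_{10}\cxlo+\zeta_{01}\cxlt
   -e^{-2}\kappa\,\zeta_{01}\zeta_{10}\zeta_{11}\cxlo\cxlt \tag{A4}\\
 \zeta_{11}\cten&=\zeta_{01}\clo+\zeta_{10}\clt
   -e^{-2}\kappa\,\zeta_{00}\zeta_{01}\zeta_{10}\clo\clt \tag{A5}\\
 \zeta_{01}\cxten&=\zeta_{11}\cxlo+\zeta_{00}\clt
   -e^{-2}\kappa\,\zeta_{00}\zeta_{10}\zeta_{11}\cxlo\clt \tag{A6}\\
 \zeta_{10}\cxten&=\zeta_{00}\clo+\zeta_{11}\cxlt
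   -e^{-2}\kappa\,\zeta_{00}\zeta_{01}\zeta_{11}\clo\cxlt \tag{A7}\\
 \cten\cxten&=\clo\cxlo+\clt\cxlt
   +\tau(\iota^{-2})\zeta_{00}^2\zeta_{01}\zeta_{10}\clo\clt. \tag{A8}
\end{align*}
\end{theoremA}

The proof in \cite{CH} first shows that the algebra with this presentation is
free. It uses Bergman's diamond lemma \cite{Bergman}, for twelve reduction rules
whose 66 pairs are examined in an appendix. It then identifies two base changes of
that algebra with the nonequivariant cohomologies of $BT^2$ and of its fixed set,
and applies a criterion for bases from \cite{CH:bu2}. Theorem~\ref{thm:bt1} is an
input.

We need none of these steps. The Gysin sequence shows that certain monomials are a
basis of the cohomology. It then suffices that they \emph{span} the abstract
algebra, which we prove in \S\ref{sec:structure}. We check the relations in
\S\ref{sec:fixed} and prove both theorems in \S\ref{sec:main}. The last section,
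which is not needed for Theorem~A, recovers the particular basis found in
\cite{CH}. From the equivariant literature we assume only the general properties
of the theory, the grading groups above, and the cohomology of a point.

Several of the ideas have precedents. The closest is the work of Costenoble,
Hudson, and Tilson \cite{CHT}, who construct bases for finite projective spaces
recursively, from cofibration sequences chosen according to the grading. For
$BT^1$, our recursion is the infinite analogue of theirs. The Thom isomorphism was
applied to projective spaces in \cite{CW:thom}, and bases made of products of Euler
classes occur for complex oriented theories in \cite{CGK}. Beaudry, Lewis, May,
Pauli, and Tatum \cite{BLMPT} have recently used Thom spaces to calculate the
cohomology of $B_\GG O(1)$ and to recover that of $BT^1$, both with constant
$\mathbb F_2$ coefficients. From \cite{CH} we take the idea of working over the
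cohomology of $BT^1$, the units used in Lemma~\ref{lem:rewrite}, and the method of
checking relations on the fixed set with the help of symmetry. What we add is the
splitting over $BT^1$ in Proposition~\ref{prop:split} and its algebraic
counterpart, Proposition~\ref{prop:span}.

\section{Preliminaries}\label{sec:prelim}

We abbreviate $H_\GG^\alpha(X_+)$ to $H^\alpha(X)$. For $n=0$, $1$, $2$ we put
$B_n=BT^n$ and $H_n=H^{RO(\Pi B_n)}(B_n)$, so that $H_0=\HS$.

\subsection{The cohomology of a point}
The ring $\HS$ is commutative. We use the following parts of its calculation, due
to Stong; see \cite[Theorems~2.1 and~4.3]{Lewis} or \cite[\S4]{Co}. First,
\begin{equation}\label{eqn:point}
 \HS^{a+b\sigma}=0\quad\text{if $a<0$ and $a+b<0$.}
\end{equation}
Next, $\HS^0$ is the Burnside ring, with basis $\{1,\kappa\}$. The other nonzero
groups with $a$ and $b$ even are infinite cyclic on $e^{2k}$, $e^{-2k}\kappa$,
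$\xi^k$, or $\tau(\iota^{-2k})$, or of order two on $e^{2k}\xi^l$, for $k,l\geq1$.
Here $e$, the Euler class of $\sigma$, has grading $\sigma$; the class $\xi$ has
grading $2\sigma-2$ and is $1$ nonequivariantly; and $e^{-2k}\kappa$ and
$\tau(\iota^{-2k})$ have gradings $-2k\sigma$ and $2k-2k\sigma$. We have
\begin{gather*}
 \kappa^2=2\kappa,\qquad \kappa e=2e,\qquad
 \kappa\cdot e^{-2}\kappa=2e^{-2}\kappa,\qquad
 e^2\cdot e^{-2k}\kappa=e^{2-2k}\kappa,\\
 \xi\kappa=\xi\cdot e^{-2}\kappa=e\tau(\iota^{-2})=0,\qquad
 \xi\tau(\iota^{-2k})=\tau(\iota^{2-2k}),\qquad \tau(1)=2-\kappa.
\end{gather*}
By inspection of this list,
\begin{equation}\label{eqn:annihilator}
 \text{if $a$, $b$ are even, $h\in\HS^{a+b\sigma}$, and $e^2h=\xi h=0$,
 then $h=0$.}
\end{equation}

\subsection{Gradings}
A grading $\alpha=a+b\sigma+\sum m_p\Omega_p$ restricts on $B^p$ to the element
$a+b\sigma+m_p(2\sigma-2)$ of $RO(\GG)$. It has dimension $|\alpha|=a+b$ and fixed
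dimensions $\alpha^p=a-2m_p$. Call $\alpha$ \emph{even} if $a$ and $b$ are even.
As usual, even gradings are regarded as virtual complex representations and are
oriented accordingly; classes in these gradings are central.

Call $\alpha$ \emph{negative} if $|\alpha|<0$ and $\alpha^p<0$ for all $p$. Any
grading becomes negative on subtracting a large multiple of $2+2\sigma$. Moreover,
\begin{equation}\label{eqn:vanishing}
 H^\alpha(B_n)=0\quad\text{if $\alpha$ is negative.}
\end{equation}
Indeed, every orbit in $B_n$ has zero cohomology in the gradings $\alpha-k$,
$k\geq0$, by \eqref{eqn:point} for fixed orbits and by dimension for free ones.
Now use the skeleta of a $\GG$-CW structure.

We say that a line bundle $L$ is \emph{twisted} over $B^p$ if its fibers there are
copies of $\C^\sigma$. Its grading, also written $L$, is $2+\sum\Omega_p$, summed
over the components where it is twisted. Hence $L+\chi L=2+2\sigma$. The Thom
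isomorphism \cite[Theorem~3.11.3]{CW}, applied to the pair of disc and sphere
bundles of $L$, gives the Gysin sequence
\[
 H^{\alpha-1}(B_n)\to H^{\alpha-1}(S(L))\to H^{\alpha-L}(B_n)
 \xrightarrow{\ c_L\ }H^\alpha(B_n)\to H^\alpha(S(L)).
\]

The classes $\zeta_p$ of \cite{Co,CH} are characterized as follows.

\begin{lemma}\label{lem:zeta}
In gradings of dimension $0$, a class on $B_n$ is determined by its restriction to
the fixed set. There is a class $\zeta_p\in H^{\Omega_p}(B_n)$ restricting to $\xi$
on $B^p$ and to $1$ on the other components. It acts invertibly on the cohomology
of any space over $B_n$ that has no fixed points over $B^p$.
\end{lemma}

\begin{proof}
Since $B_n$ is connected, it is built from $B_n^\GG$, up to equivalence, by
attaching free cells of positive dimension. So, if $|\alpha|=0$, then
$H^\alpha(B_n,B_n^\GG)=0$, and $H^{\alpha+1}(B_n,B_n^\GG)$, being a group of
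cocycles on the free $1$-cells, injects into the nonequivariant group
$H^1(B_n,B_n^\GG;\Z)$. Thus a class of grading $\alpha$ on the fixed set has at
most one extension to $B_n$, and has one if it does so nonequivariantly. The class
prescribed for $\zeta_p$ is $1$ nonequivariantly, so it extends. Finally,
$\zeta_p$ is invertible on free orbits and on fixed points outside $B^p$, and the
last statement follows by induction over cells.
\end{proof}

In particular, $\prod_p\zeta_p=\xi$. For $n=0$, the single class $\zeta_p$ is $\xi$.

\subsection{Weights and sphere bundles}
From now on $n$ is $1$ or $2$, and $\pi\colon B_n\to B_{n-1}$ forgets the last
factor. For $q\in\{0,1\}^{n-1}$ we have $\pi^*\Omega_q=\Omega_{q0}+\Omega_{q1}$
and $\pi^*\zeta_q=\zeta_{q0}\zeta_{q1}$. There are $n$ such words $q$.

\begin{definition}
The \emph{weight} of $a+b\sigma+\sum m_p\Omega_p$ is the vector
$v=(m_{q1}-m_{q0})_q\in\Z^n$. If $M$ is graded on $RO(\Pi B_n)$, then $M(v)$ is the
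sum of its parts of weight $v$. For $v\in\Z^n$, let $\bs(v)\in\{\pm1\}^n$ be the
vector of signs of the entries of $v$, with $0$ counted as positive, and let
\[
 \zeta^v=\prod_{v_q\geq0}\zeta_{q1}^{v_q}\prod_{v_q<0}\zeta_{q0}^{-v_q},
\]
a class of weight $v$.
\end{definition}

The gradings of weight $0$ form the subgroup $\pi^*RO(\Pi B_{n-1})$, so each
$H_n(v)$ is an $H_{n-1}$-module. The key point is that every sign vector $\bs$ is
the weight of a line bundle $L_\bs$:
\begin{gather*}
 L_+=\omega,\qquad L_-=\chi\omega;\\
 L_{++}=\omega_2,\qquad L_{--}=\chi\omega_2,\qquad
 L_{+-}=\omega_1\otimes\omega_2,\qquad L_{-+}=\chi\omega_1\otimes\omega_2.
\end{gather*}
The bundle $L_\bs$ is twisted over $B^{q1}$ if $\bs_q=+$, over $B^{q0}$ if
$\bs_q=-$, and nowhere else. Note that $L_{-\bs}=\chi L_\bs$. We write $c_\bs$ for
the Euler class of $L_\bs$.

\begin{lemma}\label{lem:sphere}
The projection $S(L_\bs)\to B_{n-1}$ is an equivariant equivalence, and
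\[
 H^{RO(\Pi B_n)}(S(L_\bs))=
 H_{n-1}[\,\zeta_p^{\pm1}\mid\text{$L_\bs$ is twisted over $B^p$}\,].
\]
\end{lemma}

\begin{proof}
The bundle $L_\bs$ is the tensor product of $\pi^*\mu$ with the tautological bundle
of the last factor, for some line bundle $\mu$ over $B_{n-1}$. Hence $S(L_\bs)$ is
the sphere bundle of $\mu\otimes\mathcal U$ over $B_{n-1}$. Its fibers are
infinite-dimensional spheres, as are the fixed sets of the fibers over fixed
points. This proves the first statement, which gives the cohomology in weight $0$.
If $L_\bs$ is twisted over $B^p$, then $S(L_\bs)$ has no fixed points over $B^p$,
so $\zeta_p$ is invertible on $S(L_\bs)$ by Lemma~\ref{lem:zeta}. The weights of
these $n$ units form a basis of $\Z^n$, and the formula follows.
\end{proof}

\section{The proposed structure}\label{sec:structure}

Let $P_0=\HS$, and let $P_1$ and $P_2$ be the graded algebras defined by the
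presentations in Theorem~\ref{thm:bt1} and Theorem~A.

\begin{lemma}\label{lem:Pvanishing}
$P_n$ is zero in negative gradings.
\end{lemma}

\begin{proof}
Because $\prod_p\zeta_p=\xi$, the algebra is spanned over $\HS$ by products of
generators that omit some $\zeta_p$. The grading $\beta$ of such a product has
$|\beta|\geq0$ and $\beta^p\geq0$. In an element of negative grading, its
coefficient therefore lies in one of the groups \eqref{eqn:point}.
\end{proof}

Put $R=P_{n-1}$. By (A1) and (A2), $P_2$ is a $P_1$-algebra via
$\zeta_q\mapsto\zeta_{q0}\zeta_{q1}$, $\cw\mapsto\clo$, and $\cxw\mapsto\cxlo$.
So in both cases $P_n$ is an $R$-algebra, generated by the $\zeta_p$ and the
$c_\bs$. By a \emph{monomial} we mean a product of these generators, and its
\emph{length} is its number of factors $c_\bs$. When $n=2$ we write
\[
 y_+=\zeta_{01},\qquad y_-=\zeta_{00},\qquad z_+=\zeta_{11},\qquad z_-=\zeta_{10}.
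\]
For $s,t\in\{\pm1\}$, the elements $y_s$, $z_t$, and $c_{s,t}$ have weights
$(s,0)$, $(0,t)$, and $(s,t)$. The products $y_+y_-$ and $z_+z_-$ lie in $R$.

\begin{lemma}\label{lem:rewrite}
In $P_2$, for all signs $s$ and $t$,
\begin{align*}
 y_s\,c_{-s,t}&\in R\,z_t+R^\times y_{-s}\,c_{s,t},\tag{i}\\
 z_t\,c_{s,-t}&\in R\,y_s+R^\times z_{-t}\,c_{s,t},\tag{ii}\\
 y_sz_t\,c_{-s,-t}&\in R+R^\times y_{-s}z_{-t}\,c_{s,t},\tag{iii}\\
 c_{s,-t}\,c_{-s,t}&\in R+R\,y_{-s}z_{-t}\,c_{s,t}+c_{-s,-t}\,c_{s,t}.\tag{iv}
\end{align*}
\end{lemma}

\begin{proof}
In $R$, let $\epsilon=e^{-2}\kappa\,\zeta_0\cw$ and
$\epsilon'=e^{-2}\kappa\,\zeta_1\cxw$. The first relation of $P_1$ gives
$\epsilon\epsilon'=0$, and the second, multiplied by $e^{-2}\kappa$, gives
$\epsilon+\epsilon'=\kappa$. So $\epsilon^2=\kappa\epsilon=2\epsilon$, that is,
$(1-\epsilon)^2=1$. Likewise $(1-\epsilon')^2=1$. Now (A4)--(A7) read
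\begin{align*}
 y_-c_{+-}&=\cxw z_-+(1-\epsilon')y_+c_{--},&
 z_+c_{+-}&=\cw y_++(1-\epsilon)z_-c_{++},\\
 y_+c_{-+}&=\cxw z_++(1-\epsilon')y_-c_{++},&
 z_-c_{-+}&=\cw y_-+(1-\epsilon)z_+c_{--}.
\end{align*}
These are (i) and (ii) for $s=t$. Solving each for its last term gives (i) and (ii)
for $s\neq t$.

Let $w_{s,t}=y_{-s}z_{-t}c_{s,t}$. Multiplying (i) by $z_{-t}$ and (ii) by $y_{-s}$
shows that $w_{-s,t}$ and $w_{s,-t}$ lie in $R+R^\times w_{s,t}$, for all $s$ and
$t$. Hence so does $w_{-s,-t}$, which is (iii). Finally, (A8) says that
$c_{+-}c_{-+}-c_{++}c_{--}$ lies in $R+Rw_{++}=R+Rw_{s,t}$, which is (iv).
\end{proof}

\begin{proposition}\label{prop:span}
If $v\in\Z^n$ and $\bs=\bs(v)$, then $P_n(v)=R\,\zeta^v+c_\bs\,P_n(v-\bs)$.
\end{proposition}

\begin{proof}
A monomial of weight $v$ and length $0$ lies in $R\zeta^v$, because each
$\zeta_{q0}\zeta_{q1}$ is in $R$. By induction on length, it suffices to show that
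a monomial $M$ of weight $v$ and positive length is congruent, modulo $c_\bs$, to
an $R$-multiple of a shorter one. We may assume that $c_\bs$ is not a factor of $M$.

Let $n=1$. If $v\geq0$, then $M$ contains $\cxw$, of weight $-1$, so it also
contains $\zeta_1$; and $\zeta_1\cxw\equiv e^2$ modulo $\cw$. If $v<0$, then $M$
similarly contains $\zeta_0\cw$, which is congruent to $-(1-\kappa)e^2$ modulo
$\cxw$.

Let $n=2$ and $\bs=(s,t)$. The first entry of $v$ is zero or has sign $s$, so if
$M$ has a factor $c_{-s,\pm}$, it must also have a factor $y_s$ or $c_{s,-t}$. In
the same way, a factor $c_{\pm,-t}$ forces a factor $z_t$ or $c_{-s,t}$. Thus, if
$M$ contains $c_{-s,t}$, it contains the left side of (i) or (iv). If it contains
$c_{s,-t}$, it contains the left side of (ii) or (iv). If it contains neither, it
contains the left side of (iii). In each case Lemma~\ref{lem:rewrite} shortens $M$
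modulo $c_{s,t}$.
\end{proof}

\section{The cohomology of the fixed set}\label{sec:fixed}

Each $B^p$ is a product of $n$ copies of $\C P^\infty$, with trivial action. Let
$x_i$ be the Euler class of the tautological bundle of the $i$th factor, with
trivial action on its fibers. If $L$ is one of the bundles in our two theorems, let
$x_L$ be $x_1$, $x_2$, or $x_1+x_2$, according to its nonequivariant first Chern
class. The following calculation is standard; compare \cite[\S4]{CH}.

\begin{lemma}\label{lem:fixed}
We have $H^{RO(\GG)}(B^p)=\HS[x_1,\dots,x_n]$. The restriction of $c_L$ to $B^p$ is
$e^2+\xi x_L$ if $L$ is twisted over $B^p$, and is $x_L$ otherwise.
\end{lemma}

\begin{proof}
On spaces with trivial action, $H^{RO(\GG)}$ is a multiplicative cohomology theory,
complex oriented by its Thom classes. So the cohomology of $B^p$ consists of power
series in the $x_i$, and by \eqref{eqn:point} the homogeneous ones are polynomials.
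Those of grading $2$ are linear combinations of the $x_i$ over $\HS^0$. Restriction
to the two factors then shows that the tensor product of the tautological bundles
has Euler class $x_1+x_2$. This settles the untwisted case. For the twisted case it
is enough, by naturality, to treat $\chi\ell$, where $\ell$ is the tautological
bundle over $\C P^\infty$. Its Euler class lies in
$H^{2\sigma}(\C P^\infty)=\Z e^2\oplus\Z\,\xi x_1$. The first coefficient is $1$ by
restriction to a point, and the second is $1$ by forgetting the action.
\end{proof}

The next result is a case of a general one in \cite{CH:bu2}. For our spaces it
follows directly from the Gysin sequence.

\begin{proposition}\label{prop:injective}
In even gradings, restriction from $B_n$ to its fixed set is injective.
\end{proposition}

\begin{proof}
We use induction on $n$, the case of a point being trivial. Let $L$ be the
tautological bundle of the last factor, or $\chi$ of that bundle. The class $c_L$
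restricts on each $B^p$ to $x_n$ or $e^2+\xi x_n$. Neither is a zero divisor in the
even part of $\HS[x_1,\dots,x_n]$. For the second, this follows from
\eqref{eqn:annihilator} and McCoy's theorem \cite{McCoy} that, for a commutative
ring $S$, a zero divisor in $S[x]$ is annihilated by a nonzero element of $S$.

Suppose that $h\in H^\alpha(B_n)$, with $\alpha$ even, vanishes on the fixed set.
By Lemma~\ref{lem:sphere}, its restriction to $S(L)$ is a unit times a class on
$B_{n-1}$, of even grading, that vanishes on the fixed set. That class is zero by
induction. So $h=c_Lh'$, and $h'$ again vanishes on the fixed set by the first
paragraph. Using the two choices of $L$ alternately, we see that $h$ is a multiple
of a class of grading $\alpha-k(2+2\sigma)$ for every $k$. Hence $h=0$ by
\eqref{eqn:vanishing}.
\end{proof}

\begin{corollary}\label{cor:relations}
The relations defining $P_n$ hold in $H_n$.
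\end{corollary}

\begin{proof}
We already know that $\prod_p\zeta_p=\xi$. The other relations lie in even
gradings, so we may check them on each $B^p$. The second relation of $P_1$ becomes
\[
 e^2+\xi x_1=(1-\kappa)\xi x_1+e^2\qquad\text{and}\qquad
 \xi x_1=(1-\kappa)(e^2+\xi x_1)+e^2
\]
on $B^0$ and $B^1$. These hold because $\kappa\xi=0$ and $\kappa e=2e$. Pulling
back along the two projections gives (A2) and (A3).

Since $\xi\cdot e^{-2}\kappa=0$, the product
$e^{-2}\kappa\,\zeta_{00}\zeta_{01}\zeta_{10}\clo\clt$ restricts to zero except on
$B^{11}$, where it is $e^{-2}\kappa\cdot e^4=2e^2$. So (A5) restricts to the
identities
\begin{align*}
 x_1+x_2&=x_1+x_2&&\text{on $B^{00}$,}\\
 e^2+\xi(x_1+x_2)&=\xi x_1+(e^2+\xi x_2)&&\text{on $B^{01}$,}\\
 e^2+\xi(x_1+x_2)&=(e^2+\xi x_1)+\xi x_2&&\text{on $B^{10}$,}\\
 \xi(x_1+x_2)&=(e^2+\xi x_1)+(e^2+\xi x_2)-2e^2&&\text{on $B^{11}$.}
\end{align*}
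The map $\chi\colon B_1\to B_1$ classifying $\chi\omega$ interchanges the two fixed
components. Pulling (A5) back along $\chi\times\chi$, $\chi\times1$, and
$1\times\chi$ gives (A4), (A6), and (A7).

On every component, $c_Lc_{\chi L}$ restricts to $e^2x_L+\xi x_L^2$, so
\[
 \cten\cxten-\clo\cxlo-\clt\cxlt
\]
restricts to $2\xi x_1x_2$. The classes $\zeta_{00}\zeta_{01}\clo$ and
$\zeta_{00}\zeta_{10}\clt$ restrict to $\xi x_1$ and $\xi x_2$ modulo $e^2$. As
$e\tau(\iota^{-2})=0$, the last term of (A8) restricts to
$\tau(\iota^{-2})\xi^2x_1x_2=2\xi x_1x_2$ as well.
\end{proof}

\section{The cohomology of $BT^2$}\label{sec:main}

Corollary~\ref{cor:relations} gives ring maps $f_n\colon P_n\to H_n$, compatible
with the maps from $P_{n-1}$ and $H_{n-1}$. Here is the topological counterpart of
Proposition~\ref{prop:span}.

\begin{proposition}\label{prop:split}
If $v\in\Z^n$ and $\bs=\bs(v)$, then the map
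\[
 H_{n-1}\oplus H_n(v-\bs)\to H_n(v),\qquad (r,h)\mapsto r\zeta^v+c_\bs h,
\]
is an isomorphism.
\end{proposition}

\begin{proof}
By the choice of $\bs$, the monomial $\zeta^v$ involves only those $\zeta_p$ for
which $L_\bs$ is twisted over $B^p$. By Lemma~\ref{lem:sphere}, the weight $v$ part
of the cohomology of $S(L_\bs)$ is therefore free over $H_{n-1}$ on the restriction
of $\zeta^v$. So restriction to $S(L_\bs)$ is onto in all gradings of weight $v$,
and the Gysin sequence reduces to a short exact sequence
\[
 0\to H_n(v-\bs)\xrightarrow{\ c_\bs\ }H_n(v)\to H_{n-1}\to0,
\]
split by $r\mapsto r\zeta^v$.
\end{proof}

Given $v\in\Z^n$, put $v^{(0)}=v$ and define recursively
\[
 \bs^{(k)}=\bs(v^{(k)}),\qquad v^{(k+1)}=v^{(k)}-\bs^{(k)},\qquad
 b_{v,k}=c_{\bs^{(0)}}\cdots c_{\bs^{(k-1)}}\,\zeta^{v^{(k)}}.
\]
Thus $b_{v,k}$ is a monomial of weight $v$ and length $k$. The following result
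contains Theorem~\ref{thm:bt1} and Theorem~A.

\begin{theorem}\label{thm:main}
For $n=1$ and $2$, the map $f_n\colon P_n\to H_n$ is an isomorphism, and the
monomials $b_{v,k}$, for $v\in\Z^n$ and $k\geq0$, form a basis of $H_n$ over
$H_{n-1}$. In particular, $H_n$ is free over $\HS$.
\end{theorem}

\begin{proof}
By induction we may identify $R=P_{n-1}$ with $H_{n-1}$. Fix $v$. Applying
Proposition~\ref{prop:split} $k$ times shows that $b_{v,0},\dots,b_{v,k-1}$ are
linearly independent over $R$ in $H_n$. Applying Proposition~\ref{prop:span} or
Proposition~\ref{prop:split} $k$ times shows that, for $A=P_n$ or $A=H_n$,
\[
 A(v)=\sum_{j<k}R\,b_{v,j}+c_{\bs^{(0)}}\cdots c_{\bs^{(k-1)}}\,A(v^{(k)}).
\]
In a given grading $\alpha$, the last summand is the image of the part of $A$ in
grading
\[
 \alpha_k=\alpha-L_{\bs^{(0)}}-\dots-L_{\bs^{(k-1)}}.
\]
As $k$ increases, each entry of $v^{(k)}$ moves toward $0$ and then alternates
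between $0$ and $-1$. So for large $k$ we have $\bs^{(k+1)}=-\bs^{(k)}$, and hence
$\alpha_{k+2}=\alpha_k-(2+2\sigma)$. Thus $\alpha_k$ is eventually negative, and
then the last summand is zero in grading $\alpha$, by Lemma~\ref{lem:Pvanishing} or
\eqref{eqn:vanishing}.

The $b_{v,k}$ therefore span $P_n$ over $R$ and map to a basis of $H_n$. It follows
that $f_n$ is an isomorphism.
\end{proof}

By symmetry, $H_2$ is also free over $H_1$ via the second projection.

\begin{remark}
Relation (A3) was not used in \S\ref{sec:structure}. The proof therefore shows that
it is a consequence of the other seven relations.
\end{remark}

\section{Examples of bases}\label{sec:bases}

For $n=1$, the $b_{v,k}$ are the monomials divisible by none of $\zeta_0\zeta_1$,
$\zeta_1\cxw$, and $\zeta_0^2\cw$. This is the basis of \cite{Co}. For $n=2$, the
bases in weights $(0,0)$ and $(1,-1)$ begin
\begin{gather*}
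 1,\quad \zeta_{00}\zeta_{10}\clt,\quad \clt\cxlt,\quad
 \zeta_{00}\zeta_{10}\clt^2\cxlt,\quad\dots\\
 \zeta_{01}\zeta_{10},\quad \cten,\quad \zeta_{00}\zeta_{10}\clt\cten,\quad
 \clt\cxlt\cten,\quad\dots
\end{gather*}
The basis over $H_1$ given in \cite[Proposition~3.3 and Theorem~5.8]{CH} is
slightly different, and we finish by deducing it from ours. Call a monomial
\emph{standard} if it is divisible by none of
\[
 y_+y_-,\quad z_+z_-,\quad y_+z_+c_{--},\quad y_{-s}^2c_{s,s},\quad
 z_{-s}^2c_{s,s},\quad y_sc_{-s,s},\quad z_sc_{s,-s},\quad c_{+-}c_{-+},
\]
where $s=\pm1$. These are the twelve monomials excluded in \cite{CH}.

\begin{corollary}
The standard monomials form a basis of $H_2$ over $R=H_1$.
\end{corollary}

\begin{proof}
Let $F_k(v)$ be the $R$-span of the monomials of weight $v$ and length at most $k$,
with $F_{-1}(v)=0$. No substitution from Lemma~\ref{lem:rewrite} increases length,
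so the proof of Proposition~\ref{prop:span} gives
$F_k(v)=R\zeta^v+c_\bs F_{k-1}(v-\bs)$. With Theorem~\ref{thm:main}, this shows
that $F_k(v)/F_{k-1}(v)$ is free of rank one on $b_{v,k}$.

Modulo shorter monomials, Lemma~\ref{lem:rewrite} lets us replace the excluded
monomials, in the order listed, by $R$-multiples of
\[
 1,\quad 1,\quad y_-z_-c_{++},\quad c_{-s,s},\quad c_{s,-s},\quad
 y_{-s}c_{s,s},\quad z_{-s}c_{s,s},\quad c_{++}c_{--}.
\]
Each replacement lowers, lexicographically, the triple that counts the factors
$\zeta_p$, the factors $c_{+-}$ and $c_{-+}$, and the factors $c_{--}$. So the
standard monomials of weight $v$ and length $k$ span $F_k(v)/F_{k-1}(v)$. It
remains to see that there is at most one of them.

Write such a monomial as $\zeta^{(u_1,u_2)}$ times $k$ factors $c_\bs$, and let
$m_i$ count the factors whose $i$th sign is $+$. Then $u_i+2m_i$ depends only on
$v$ and $k$. Since $c_{+-}$ and $c_{-+}$ do not both occur, $(m_1,m_2)$ determines
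the monomial. The exclusions imply that, for $\{i,j\}=\{1,2\}$,
\begin{itemize}
\item $u_i\geq-1$ if $m_i>0$, and $u_i\leq1$ if $m_i<k$;
\item $u_i\geq0\geq u_j$ if $m_i>m_j$;
\item $m_1=m_2=k$ if $u_1=u_2=1$.
\end{itemize}
Suppose that a second such monomial, with data $u'$ and $m'$, has $m_i<m_i'$. The
first condition forces $u_i=1$ and $u_i'=-1$. The second then gives
$m_j\leq m_i<m_i'\leq m_j'$, so the first also forces $u_j=1$. By the third,
$m_i=k$, contradicting $m_i<m_i'$.
\end{proof}

A basis of $H_2$ over $\HS$ is obtained, as in \cite{CH}, by multiplying the
standard monomials by the basis of $H_1$. The second list in
\cite[Proposition~3.3]{CH} should be read as describing these products. For
example, $\zeta_{00}\zeta_{01}\clo\cdot\zeta_{00}\zeta_{10}\clt$ is a basis
element, in agreement with \cite[\S6]{CH}, although it is divisible by
$\zeta_{00}^2\clt$.

\end{document}
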